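# The butterfly theorem by adding one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bonis, Katona and Swanepoel proved that, for $n\ge3$, a family of subsets of an $n$-set with no four distinct members satisfying $A\cup B\subseteq C\cap D$ is no larger than the two middle levels. This bound equals Sperner's bound for $n+1$ points. We prove it by adding one point to the ground set and sharing out the $(n+1)!$ orderings among the members of the family. The proof uses no circle, double chain or LYM-type inequality, and it has no exceptional cases. The same count also gives the LYM-type inequality and all the extremal families.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $\subset$ denote proper inclusion. A *level* consists of all subsets of one size. A *butterfly* consists of four distinct sets $A,B,C,D$ with $A\cup B\subseteq C\cap D$. Throughout,
$$k=\lfloor n/2\rfloor+1,\qquad \Sigma=\binom n{k-1}+\binom nk=\binom{n+1}k .$$

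**Theorem 1** (De Bonis, Katona and Swanepoel [2]). *If $n\ge3$ and $\mathcal F\subseteq2^{[n]}$ contains no butterfly, then $|\mathcal F|\le\Sigma$.*

The bound is sharp, since a butterfly in two consecutive levels would have $C=A\cup B=D$.

### Earlier proofs

The original proof has three stages.

1. Prove the LYM-type inequality $\sum_{F\in\mathcal F}\binom n{|F|}^{-1}\le2$, assuming $\emptyset,[n]\notin\mathcal F$.
2. Maximize the number of sets subject to this weighted inequality.
3. Treat families containing $\emptyset$ or $[n]$, for which the inequality can fail. In [2] this uses a theorem of Katona and Tarján, or a replacement argument of Gerbner.

Stage 1 is proved in [2] both on Katona's circle and by counting chains. Other chain arguments are due to Griggs and Li [4], Patkós [8], and Martin, Methuku, Uzzell and Walker [6]. Other circle arguments are due to Methuku and Tompkins [7] and Frankl [3]. Several of these papers prove more general results. To reach Theorem 1, all these arguments still need stages 2 and 3.

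The simplest complete proof I know is that of Burcsi and Nagy [1], which avoids stage 3. They introduce an auxiliary poset, the double chain, and count the double chains through each set. An embedding lemma shows that any five sets in a double chain contain a butterfly. This gives a weighted inequality, to which they apply stage 2. They do not treat the cases of equality.

### What is new

Section 2 replaces all three stages with one count, modelled on Lubell's proof of Sperner's theorem [5]. Every member of $\mathcal F$ receives at least the same number of orderings, whatever its size. There is therefore no weighted inequality to optimize, and $\emptyset$ and $[n]$ are treated like any other sets. Unlike [1], the proof also needs no auxiliary poset or embedding lemma.

The hypothesis $n\ge3$ enters once, as $n-1\ge k$. This inequality is strict for $n\ge5$, which immediately reduces the equality case for those $n$ to that of Sperner's theorem.

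The division into maximal, minimal and other members comes from [2]. So does the idea of subtracting the chains that a member shares with a comparable one. Merging two antichains into one by means of an extra point is a standard device. The new step, to my knowledge, is to carry out the count on $n+1$ points, using rule (c) below for the members that are neither maximal nor minimal.

Section 2 is the entire proof of Theorem 1. Section 3 shows that the other two theorems of [2] follow from the same count.

## 2. Proof of Theorem 1

An ordering *begins with* a set $S$ if its first $|S|$ entries are the elements of $S$, in any order. If an ordering begins with each of two sets, those sets are comparable. Put $w=k!\,(n+1-k)!$. Since binomial coefficients are largest in the middle, we always have
$$j!\,(n+1-j)!\ge w\qquad\text{and}\qquad j!\,(n-j)!\ge(k-1)!\,(n+1-k)!=w/k .$$

Add a new point $*$. We give each member of $\mathcal F$ at least $w$ orderings of $[n]\cup\{*\}$, using no ordering twice. This proves $|\mathcal F|\le(n+1)!/w=\Sigma$.

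Call a member *top* if it is maximal, *bottom* if it is minimal but not maximal, and *inner* otherwise. An inner member $B$ lies between two members $A\subset B\subset C$, and
$$A\text{ and }C\text{ are the only other members comparable with }B.\tag{1}$$
Indeed, another member $A'\subset B$ would give the butterfly $A,A',B,C$, and another member $C'\supset B$ would give the butterfly $A,B,C,C'$. Hence $A$ is bottom, $C$ is top, and the inner members form an antichain.

**The rules.**

- **(a)** A top member $C$ gets the orderings that begin with $C$.
- **(b)** A bottom member $A$ gets the orderings that begin with $A\cup\{*\}$.
- **(c)** An inner member $B$ gets the orderings not used in (a) or (b) that begin with $B$ once $*$ is erased.

The sets $C$ in (a) and $A\cup\{*\}$ in (b) together form an antichain, because a top member neither contains $*$ nor lies inside a bottom member. The inner members also form an antichain. So no ordering is used twice.

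**The count.** A top or bottom member gets $j!\,(n+1-j)!\ge w$ orderings, where $j$ is $|C|$ or $|A|+1$.

Let $B$ be inner, let $A\subset B\subset C$ have sizes $a<b<c$, and put $t=b!\,(n-b)!$. There are $(n+1)t$ orderings that begin with $B$ once $*$ is erased. By (1), only $A$ and $C$ can take any of them. Those taken by $A$ begin with both $A\cup\{*\}$ and $B\cup\{*\}$. Those taken by $C$ begin with both $B$ and $C$. Their numbers are, respectively,
$$(a+1)!\,(b-a)!\,(n-b)!\le t\qquad\text{and}\qquad b!\,(c-b)!\,(n+1-c)!\le t,$$
because $i!\,j!\le(i+j-1)!$ for $i,j\ge1$. As $n\ge3$, the member $B$ gets at least
$$(n-1)\,t\ \ge\ k\,t\ \ge\ w$$
orderings. ∎

## 3. Further consequences of the count

### The LYM-type inequality

**Theorem 2** ([2]). *If $n\ge3$, the family $\mathcal F\subseteq2^{[n]}$ contains no butterfly, and $\emptyset,[n]\notin\mathcal F$, then $\sum_{F\in\mathcal F}\binom n{|F|}^{-1}\le2$.*

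*Proof.* Keep rules (a)–(c), but count only the $2\cdot n!$ orderings in which $*$ is first or last. A top member $F$ gets $|F|!\,(n-|F|)!$ of these, all with $*$ last. A bottom member $F$ gets $|F|!\,(n-|F|)!$ of them, all with $*$ first. In the notation above, an inner member gets
$$2t-\frac{t}{\binom ba}-\frac{t}{\binom{n-b}{c-b}}\ \ge\ t,\tag{2}$$
since $0<a<b<c<n$. Hence $\sum_{F\in\mathcal F}|F|!\,(n-|F|)!\le2\cdot n!$. ∎

This restricted count is essentially the one in [2, Section 2]. Allowing $*$ in every position is what removes stages 2 and 3.

### The extremal families

Write $134$ for $\{1,3,4\}$, and so on, and put
$$\mathcal E=\binom{[4]}2\cup\{1,\ 2,\ 134,\ 234\}.$$
Only $12$, $134$ and $234$ properly contain two members of $\mathcal E$, and any two of these three have just one member below both. So $\mathcal E$ contains no butterfly. It attains equality in Theorems 1 and 2.

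**Theorem 3** ([2]). *If equality holds in Theorem 1 or Theorem 2, then either $\mathcal F$ is the union of two consecutive levels, or $n=4$ and $\mathcal F$ is $\mathcal E$ up to relabelling.*

*Proof.* We use a standard fact: *if every ordering of a set begins with a member of an antichain $\mathcal G$, then $\mathcal G$ is a level.* To see this, let $G\in\mathcal G$, $x\in G$ and $y\notin G$. Take an ordering that lists $G\setminus\{x\}$, then $y$, then $x$. The only member of $\mathcal G$ with which it can begin is $(G\setminus\{x\})\cup\{y\}$. Repeating such exchanges shows that $\mathcal G$ contains every set of size $|G|$, and hence no other set.

*Equality in Theorem 1, $n\ne4$.* Every ordering is used, and every member gets exactly $w$ orderings. For $n\ge5$ there is no inner member, since $n-1>k$. For $n=3$, top members must have size 2 and bottom members size 1, so again there is no inner member. The antichain in (a) and (b) is therefore a level of $[n]\cup\{*\}$. Erasing $*$ shows that $\mathcal F$ consists of two consecutive levels.

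*Equality in Theorem 2.* All $2\cdot n!$ orderings with $*$ first or last are used. If there is no inner member, the fact above shows that the bottom members and the top members are levels of $[n]$. Let their set sizes be $i$ and $j$, where $0<i<j<n$. If $j\ge i+2$, two $i$-subsets and two $j$-supersets of any $(i+1)$-set form a butterfly. So $j=i+1$.

If there is an inner member, equality in (2) gives $b=n-b=2$, so $n=4$. Relabel so that $1\subset13\subset134$ are members. By (1), the sets $3$ and $123$ are missing from $\mathcal F$. So is one of $2,4,124,234$, since these form a butterfly. Thus $\mathcal F$ has $s\le5$ members of odd size and $e\le6$ pairs, with $s/4+e/6=2$. This forces $s=4$ and $e=6$. Applying (1) to $1\subset14\subset134$ excludes $4$ and $124$, so $\mathcal F=\mathcal E$.

*Equality in Theorem 1, $n=4$.* Every member gets exactly $w=12$ orderings, whereas $\emptyset$ or $[4]$ would get at least $24$. So neither is a member. At most six of the ten members are pairs, so the sum in Theorem 2 is at least $6/6+4/4=2$. The previous case now applies. ∎

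The arXiv version of [2] also lists $\{\emptyset,1,2,12,13,23\}$ as an extremal family for $n=3$. That family contains the butterfly $\emptyset,1,12,13$, which is why it does not appear in Theorem 3.

### The cost of three-element chains

By (1), the number $m$ of inner members equals the number of three-element chains in $\mathcal F$. In Section 2 each inner member gets at least $(n-1)w/k$ orderings. So for every $n\ge3$ and every butterfly-free $\mathcal F$, that proof in fact gives
$$|\mathcal F|\ \le\ \Sigma-\frac{\lceil n/2\rceil-2}{\lfloor n/2\rfloor+1}\,m .$$
Patkós [8, Section 2] proved such a bound with coefficient $9/20$, for large $n$ and $\emptyset,[n]\notin\mathcal F$. The coefficient above tends to 1. No constant greater than 1 is possible: a middle level together with $\emptyset$ and $[n]$ is butterfly-free and has $|\mathcal F|=m+2$, while $\Sigma\le2m$.
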